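\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{Question}{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Zbold}{\mathbb{Z}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bP}{{\bf P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\qed}{\hfill\rule{2mm}{2mm}\par\vspace{0.15in}}
\newcommand{\proof}{\noindent\emph{Proof:}\ }

\title{{\bf Ratio Limits and Pointwise Bounds for the Cluster Size
Distribution on Quasi-Transitive Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that for bond percolation on any quasi-transitive graph and any
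$p\in(0,1)$, the ratio $\Pbb_p(|C|=n+1)/\Pbb_p(|C|=n)$ converges. Below the
critical value we determine $\log \Pbb_p(|C|=n)$ up to an additive error
$n^{o(1)}$. Above it, on a transitive graph, we show that
$-\log \Pbb_p(|C|=n)$ is comparable to the isoperimetric function for every
$n$. We also give a negative answer to a question of Bandyopadhyay, Steif and
Tim\'ar on disjoint translates.
\end{abstract}

\section{Introduction}
\label{Sec:Intro}

The size of the cluster of a given vertex is one of the basic random variables
of percolation theory; \cite{Gri99} describes what is known about it on
$\Zbold^d$, and \cite{LP16} treats percolation on more general graphs. On
$\Zbold^d$, two finite clusters can always be placed side by side and joined
by one edge. Kunz and Souillard \cite{KS78} used this to show that the cluster
size distribution has an exponential rate of decay. Bandyopadhyay, Steif and
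Tim\'ar \cite[Theorem 1]{BST10} proved that the rate exists on every Cayley
graph, although no such placement need be available there.

We strengthen the conclusion of their theorem and weaken its hypothesis. All
graphs below are infinite, connected and locally finite. We write $C$ for the
open cluster of a fixed vertex $o$ in Bernoulli bond percolation, $|C|$ for
its number of vertices, and
\[
\pi_n := \Pbb_p\left(|C|=n\right).
\]

\begin{Theorem}
\label{Thm:ratio}
Let $G$ be a quasi-transitive graph and let $p\in(0,1)$. There is a number
$\zeta=\zeta(p)\in[0,\infty)$, not depending on $o$, such that
\[
\lim_{n\to\infty}\frac{\pi_{n+1}}{\pi_n}=e^{-\zeta}.
\]
In particular $-\frac1n\log\pi_n\to\zeta$.
\end{Theorem}

For periodic lattices in Euclidean space this is due to Madras \cite{Mad99},
who followed Kesten's treatment of self-avoiding walks \cite{Kes63}. Further
ratio limit theorems in that setting were obtained by van der Hofstad and
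Kager \cite{HK08} and recently by Madras and Peters \cite{MP26}. To our
knowledge Theorem \ref{Thm:ratio} is new even for general Cayley graphs.

The proof has two parts. We first establish the exponential rate by joining
clusters, as in \cite{BST10}. Instead of counting the translates of one
cluster, we weigh all clusters of a given size that lie near the other one.
This needs neither a free group action nor unimodularity. We then follow
Kesten's plan of proving that $\pi_n$ is almost log-convex. The pair of
interchangeable patterns used on lattices is replaced by the addition and
removal of a leaf, which makes sense on every graph.

It is natural to ask next how far $\log\pi_n$ is from $-\zeta n$. Fix any
$\eps\in(0,\frac12]$ and put
\begin{equation}
\label{Equ:lambda}
\lambda(n):=
\begin{cases}
\log(n+1) & \text{if $G$ has polynomial or exponential growth,}\\
n^{\eps} & \text{otherwise.}
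\end{cases}
\end{equation}

\begin{Theorem}
\label{Thm:second}
Let $G$ be quasi-transitive and let $p\in(0,1)$. There is $K<\infty$ such that
the following hold for all $n,m\geq1$.
\begin{itemize}
\item[(a)] $\pi_{n+m}\geq e^{-K\lambda(n+m)}\pi_n\pi_m$ and
$\pi_n\leq e^{-\zeta n+K\lambda(n)}$.
\item[(b)] If $p<p_c(G)$, then $\pi_n\geq e^{-\zeta n-K\lambda(n)\log(n+1)}$
and
\[
\left|\frac{\pi_{n+1}}{\pi_n}-e^{-\zeta}\right|
\leq K\sqrt{\frac{\lambda(n)\log(n+1)}{n}}\,.
\]
\end{itemize}
\end{Theorem}

Thus in the subcritical regime $\log\pi_n=-\zeta n+O(n^\eps)$ for every
$\eps>0$, and the error is $O(\log^2n)$ unless the growth is intermediate. The
inequality of \cite{BST10} corresponding to (a) has $(n+m)^{3/4}\log(n+m)$ in
place of $\lambda(n+m)$. The lower bound in (b) adapts an argument of Janse
van Rensburg \cite{JvR92} for lattice trees in $\Zbold^d$.

We turn to the supercritical regime of a transitive graph, where much has been
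learned since \cite{BST10}. Hermon and Hutchcroft \cite{HH21}, who define the
rate through an upper limit, showed that it is positive exactly when $G$ is
nonamenable. Let
\[
\Phi(n):=\min\left\{|\partial W| : n\leq|W|<\infty\right\},
\]
where $\partial W$ is the edge boundary of the vertex set $W$. Diskin, Easo,
Radhakrishnan, Sudakov and Tassion \cite{DERST26} proved that
$\Pbb_p(n\leq|C|<\infty)\leq e^{-c\Phi(n)}$. As they point out, a matching
lower bound for this tail probability is due to Easo, Severo and Tassion
\cite[Comment 9]{EST25}. These tail bounds give no lower bound on $\pi_n$ for
a prescribed $n$. We show that every size occurs with the probability that the
tail suggests.

\begin{Theorem}
\label{Thm:super}
Let $G$ be transitive and let $p_c(G)<p<1$. There are $c>0$ and $K<\infty$
such that for all $n\geq1$,
\begin{equation}
\label{Equ:super}
e^{-K\Phi(n)}\leq\pi_n\leq e^{-c\Phi(n)}.
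\end{equation}
If $G$ is amenable, then also $|\pi_{n+1}/\pi_n-1|\leq K\sqrt{\Phi(n)/n}$.
\end{Theorem}

The upper bound in (\ref{Equ:super}) is the theorem of \cite{DERST26}; our
contribution is the lower bound and the estimate of the ratios. On $\Zbold^d$
the lower bound is due to Aizenman, Delyon and Souillard \cite{ADS80}. Like
them, we assemble a cluster of size exactly $n$ from pieces of geometrically
decreasing sizes. To sum the costs of the pieces on a general graph, we prove
that $\Phi(n)/\sqrt n$ is increasing up to a constant factor.

Finally, \cite[Question 3]{BST10} asks whether any two finite subgraphs of a
transitive graph can be moved by an automorphism so as to be disjoint and
within a bounded distance of each other. The answer is no.

\begin{Proposition}
\label{Prop:touch}
There is a Cayley graph $G$ with the following property. For every $r$ there
are finite nonempty vertex sets $A$ and $B$ such that, for every
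$\gamma\in\Aut(G)$, either $\gamma A\cap B\neq\emptyset$ or
$\dist(\gamma A,B)>r$.
\end{Proposition}

Section \ref{Sec:Def} fixes notation and lists the results that we quote.
The exponential rate is constructed in Section \ref{Sec:Rate}, and Theorem
\ref{Thm:ratio} is proved in Section \ref{Sec:Ratio}. Sections
\ref{Sec:Second}, \ref{Sec:Super} and \ref{Sec:Example} contain the proofs of
Theorem \ref{Thm:second}, Theorem \ref{Thm:super} and Proposition
\ref{Prop:touch}, respectively.

\section{Definitions, notation and quoted results}
\label{Sec:Def}

Graphs have no loops or multiple edges. A set of vertices is \emph{connected}
if it induces a connected subgraph. The ball of radius $r$ about $x$ is
$B_r(x)$, and $\partial A$ is the set of edges with exactly one endpoint in
$A$.

\begin{Definition}
A graph $G$ is \emph{quasi-transitive} if $\Aut(G)$ has finitely many orbits
on the vertices, and \emph{transitive} if it has one. It is \emph{amenable} if
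$\inf|\partial W|/|W|=0$, the infimum being over finite nonempty vertex sets.
\end{Definition}

\begin{Definition}
The growth of $G$ is \emph{polynomial} if $|B_r(o)|$ is bounded by a
polynomial in $r$, \emph{exponential} if $\liminf_r|B_r(o)|^{1/r}>1$, and
\emph{superlinear} if $|B_r(o)|/r\to\infty$.
\end{Definition}

From now on $G$ is quasi-transitive, $d$ is its maximal degree, and $D\geq 1$
is such that every vertex lies within distance $D$ of every orbit. Note that
$|B_r(x)|\leq(d+1)^r$. We fix $p\in(0,1)$ and set $q:=1-p$ and
$\alpha:=pq^d$. The letters $c$ and $K$ denote positive finite constants that
depend only on $G$, $o$, $p$ and $\eps$ and may change from line to line. The
function $\lambda$ is increasing, and
\[
c\log(n+1)\leq\lambda(n)\leq K\sqrt n,\qquad
\lambda(2^in)\leq K2^{i/2}\lambda(n).
\]

Let $C(v)$ be the cluster of $v$, and put $\pi_n(v):=\Pbb_p(|C(v)|=n)$ and
$\bar\pi_n:=\max_v\pi_n(v)$. The \emph{weight} of a finite connected set $A$
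is the probability that it is the vertex set of a cluster, that is,
\[
w(A):=q^{|\partial A|}\;
\Pbb_p(\text{the open edges inside $A$ connect $A$}).
\]
So $\pi_n(v)$ is the total weight of the connected sets of size $n$ that
contain $v$. If $A$ and $B$ are disjoint connected sets joined by an edge, and
$x\notin A$ has a neighbor in $A$, then opening one edge shows that
\begin{equation}
\label{Equ:join}
w(A\cup B)\geq p\,w(A)w(B),\qquad w(A\cup\{x\})\geq\alpha\,w(A).
\end{equation}

Apart from the BK inequality \cite{Gri99}, Theorems
\ref{Thm:ratio}--\ref{Thm:super} rely on the following results.

\begin{itemize}
\item[(R1)] Either $G$ has polynomial growth, or $|B_r(o)|/r^s\to\infty$ for
every $s$; see \cite{TT21}.

\item[(R2)] If $G$ has polynomial growth, there is a homomorphism from
$\Aut(G)$ onto an infinite, finitely generated, virtually nilpotent group,
under which every vertex stabilizer has finite image \cite{Tro85}.

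\item[(R3)] There is an absolute constant $\eps_1>0$ such that every
transitive graph of degree $\Delta$ and superlinear growth satisfies
$|B_r(o)|\geq\eps_1\Delta r^2$ for all integers $r\geq1$. This is due to
Tessera and Tointon \cite{TT24}; it is stated in this form in the proof of
\cite[Lemma 4.1]{HST26}.

\item[(R4)] An amenable transitive graph is unimodular \cite{SW90}. Hence it
obeys the mass transport principle $\sum_yF(o,y)=\sum_yF(y,o)$ for every
$F\geq0$ that is invariant under the diagonal action of $\Aut(G)$
\cite[Chapter 8]{LP16}.

\item[(R5)] If $a_n\geq0$ and $a_{n+m}\leq a_n+a_m+\varphi(n+m)$, where
$\varphi$ is positive and increasing and $\sum_n\varphi(n)/n^2<\infty$, then
$a_n/n$ has a finite limit \cite{BE52}.

\item[(R6)] If $p<p_c(G)$, then $\Pbb_p(|C|\geq n)$ decays exponentially in
$n$; for quasi-transitive graphs see \cite{AV08}.

\item[(R7)] If $G$ is transitive and $p>p_c(G)$, then
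$\Pbb_p(n\leq|C|<\infty)\leq e^{-c\Phi(n)}$ for all $n\geq1$
\cite[Theorem 1]{DERST26}.
\end{itemize}

The results (R1) and (R2) are usually stated for transitive graphs. To obtain
them for $G$, take one orbit and join two of its vertices when their distance
in $G$ is at most $2D+1$. This is a connected transitive graph with the same
type of growth, on which $\Aut(G)$ acts transitively. The stabilizer of any
vertex of $G$ has a subgroup of finite index that fixes a vertex of this
orbit.

\section{The exponential rate for quasi-transitive graphs}
\label{Sec:Rate}

In this section we prove that $-\frac1n\log\pi_n$ converges. We begin with
some rough comparisons.

\begin{Lemma}
\label{Lem:rough}
For all $n\geq1$ and all vertices $v$,
\begin{equation}
\label{Equ:rough}
\alpha\,\pi_n(v)\leq\pi_{n+1}(v)\leq dq^{-d}n\,\pi_n(v)
\qquad\text{and}\qquad
\bar\pi_n\leq(2/\alpha)^D\pi_{n+D}(v).
\end{equation}
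\end{Lemma}

\proof
Fix $z$ with $\dist(v,z)\geq n$. Given a connected set $A\ni v$ of size $n$,
let $x$ be the second vertex of a shortest path from $A$ to $z$. Then $x$ is
the unique vertex of $A\cup\{x\}$ nearest to $z$, so the map
$A\mapsto A\cup\{x\}$ is injective. The first inequality follows from
(\ref{Equ:join}).

If $|C(v)|=n+1$, delete a leaf $x\neq v$ from an open spanning tree of $C(v)$.
The remaining set $A$ is connected by its own open edges, and every edge of
$\partial A$ not incident to $x$ is closed. For given $A$ and $x$ this has
probability at most $q^{-d}w(A)$. There are at most $dn$ choices of $x$ for
each $A$, which gives the second inequality.

Let $u$ be a neighbor of $v$. Consider the connected sets of size $n$ that
contain $u$. Those that miss $v$ have total weight at most
$\pi_{n+1}(v)/\alpha$, as we see by adding $v$ to them. The others have total
weight at most $\pi_n(v)\leq\pi_{n+1}(v)/\alpha$. Hence
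$\pi_n(u)\leq(2/\alpha)\pi_{n+1}(v)$, and this also holds for $u=v$. Applying
it $D$ times proves the last inequality.
\qed

The next lemma takes the place of the lemma on disjoint translates in
\cite{BST10}.

\begin{Lemma}
\label{Lem:room}
There is $K_1<\infty$ with the following property. Let $n,m\geq1$ and
$r:=\lceil K_1\lambda(n+m)\rceil$. For every connected set $A$ of size $n$,
the connected sets $B$ with
\[
|B|=m\qquad\text{and}\qquad 2\leq\dist(A,B)\leq r
\]
have total weight at least $(n+m)^{-K_1}\bar\pi_m$.
\end{Lemma}

\proof
Suppose first that the growth is not polynomial. Let $O$ be an orbit on which
$\pi_m(\cdot)=\bar\pi_m$, and let $a\in A$. By (R1) and the definition of
$\lambda$, if $K_1$ is large enough then
\[
|B_r(a)\cap O|\geq(d+1)^{-D}|B_{r-2D}(o)|\geq2(d+1)nm.
\]
A set of size $m$ contains at most $m$ vertices of $B_r(a)\cap O$. So the
connected sets of size $m$ that meet $B_r(a)$ have total weight at least
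\[
\frac1m\sum_{x\in B_r(a)\cap O}\pi_m(x)\geq2(d+1)n\,\bar\pi_m.
\]
At most $(d+1)n$ vertices lie within distance $1$ of $A$. The sets that
contain one of them have total weight at most $(d+1)n\bar\pi_m$. What remains
has weight at least $\bar\pi_m$.

Now suppose that the growth is polynomial. An infinite, finitely generated,
virtually nilpotent group has a subgroup of finite index that maps onto
$\Zbold$. By (R2), there are therefore a subgroup $\Gamma$ of finite index in
$\Aut(G)$ and a surjective homomorphism $\chi:\Gamma\to\Zbold$ that vanishes
on vertex stabilizers. Choose representatives $v_i$ of the finitely many
$\Gamma$-orbits and set $h(\gamma v_i):=\chi(\gamma)$. This is well defined,
and $h(\gamma x)=h(x)+\chi(\gamma)$ for all $x$ and all $\gamma\in\Gamma$. As
$\Gamma$ has finitely many orbits on edges, $h$ changes by at most some
constant $b$ along an edge. As $h$ is unbounded above on each $\Gamma$-orbit,
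there is $r_0$ such that for every vertex $a$, every $\Gamma$-orbit contains a
vertex $x\in B_{r_0}(a)$ with $h(x)>h(a)+b$.

Let $Z(x)$ be the total weight of the connected sets of size $m$ that contain
$x$ and on which $h\geq h(x)$. The function $Z$ is $\Gamma$-invariant. Every
finite set has a vertex minimizing $h$, so
\[
\bar\pi_m\leq\max_v|B_m(v)|\cdot\max_xZ(x)\leq Km^K\max_xZ(x).
\]
Let $a$ maximize $h$ on $A$. Choose $x\in B_{r_0}(a)$ with $h(x)>h(a)+b$ in an
orbit on which $Z$ is maximal. Every set $B$ counted by $Z(x)$ satisfies
$2\leq\dist(A,B)\leq r_0$, and the lemma follows for large $K_1$.
\qed

\begin{Proposition}
\label{Prop:rate}
With $r$ as in Lemma \ref{Lem:room},
\begin{equation}
\label{Equ:glue}
\bar\pi_n\bar\pi_m\leq e^{K\lambda(n+m)}\,\bar\pi_{n+m+r}
\qquad\forall\ n,m\geq1.
\end{equation}
Moreover, there is $\zeta\in[0,\infty)$ such that
$-\frac1n\log\pi_n(v)\to\zeta$ for every vertex $v$.
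\end{Proposition}

\proof
Choose $v$ with $\pi_n(v)=\bar\pi_n$. Let $A\ni v$ be connected of size $n$,
and let $B$ be as in Lemma \ref{Lem:room}. Fix a shortest path from $A$ to
$B$, let $P$ be its set of interior vertices, and put $\ell:=|P|\in[1,r]$. The
set $S:=A\cup P\cup B$ is connected and has size $n+m+\ell$. By
(\ref{Equ:join}),
\[
w(S)\geq p\,\alpha^\ell\,w(A)w(B).
\]
Given $S$, there are at most $|S|d^\ell$ possibilities for $P$. The pair
$(S,P)$ determines $(A,B)$, because $A$ and $B$ are the two components of
$S\setminus P$ and $v\in A$. Summing over $A$ and $B$, and using the first
inequality in (\ref{Equ:rough}), we get
\begin{align*}
p\,(n+m)^{-K_1}\bar\pi_n\bar\pi_m
&\leq\sum_{\ell=1}^r(n+m+r)(d/\alpha)^\ell\,\pi_{n+m+\ell}(v)\\
&\leq r(n+m+r)(d/\alpha)^r\,\pi_{n+m+r}(v).
\end{align*}
This proves (\ref{Equ:glue}).

The second inequality in (\ref{Equ:rough}) gives
$\bar\pi_{n+m+r}\leq(K(n+m))^r\bar\pi_{n+m}$. Hence $a_n:=-\log\bar\pi_n$
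satisfies (R5) with $\varphi(n)=K\lambda(n)\log(n+1)$, and $a_n/n$ has a limit
$\zeta\in[0,\infty)$. Since $c\bar\pi_{n-D}\leq\pi_n(v)\leq\bar\pi_n$ for
$n>D$, the limit is the same at every vertex.
\qed

\section{The limit of the ratios}
\label{Sec:Ratio}

In this section we prove Theorem \ref{Thm:ratio}. Here we keep track of the
open edges of a cluster as well as its vertices. Let $\HH_n$ be the set of
connected subgraphs of $G$, not necessarily induced, that have $n$ vertices
and contain $o$. For $H\in\HH_n$ let $\mu(H)$ be the probability that the open
cluster of $o$ is the graph $H$. We write $\bP_n$ for the probability measure
$\mu/\pi_n$ on $\HH_n$, and $\bE_n$ for its expectation.

A \emph{leaf} of $H$ is a vertex other than $o$ that has degree one in $H$.
Let $L(H)$ be the number of leaves, and let $\partial H$ be the edge boundary
of the vertex set of $H$. If $e\in\partial H$ has outer endpoint $x$, then
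adding $e$ and $x$ to $H$ gives a graph $H+e$ of which $x$ is a leaf. If $x$
has $j$ neighbors outside $H$, then
\[
\tau(H,e):=\frac{\mu(H+e)}{\mu(H)}=pq^{j-1}\in[\alpha,1/q].
\]
Put
\[
U(H):=\sum_{e\in\partial H}\tau(H,e)\geq\alpha|\partial H|>0.
\]
Passing from $H$ to $H+e$ affects only those terms of this sum whose edge is
incident to a neighbor of $x$. So with $\kappa:=d^2/q$,
\begin{equation}
\label{Equ:Lip}
|U(H+e)-U(H)|\leq\kappa,\qquad L(H+e)\leq L(H)+1.
\end{equation}
Adding a leaf and removing a leaf are inverse operations. Therefore, for every
nonnegative function $\phi$,
\begin{equation}
\label{Equ:switch}
\sum_{H\in\HH_n}\mu(H)\sum_{e\in\partial H}\tau(H,e)\,\phi(H,H+e)
=\sum_{H'\in\HH_{n+1}}\mu(H')\sum_{x\text{ leaf of }H'}\phi(H'-x,H').
\end{equation}

We shall show that $U$ and $L$ are both of order $n$ under $\bP_n$. The first
step is to show that at least one of them is.

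\begin{Lemma}
\label{Lem:max}
If $G$ is not the graph $\Zbold$, there is $\eta\in(0,1)$ such that
$\bP_n(\max\{U,L\}<\eta n)\leq e^{-\eta n}$ for all large $n$.
\end{Lemma}

\proof
We start with a packing statement. For every orbit $O$ and every $R\geq1$
there is $\eta_0>0$ such that, for large $n$, each set $A$ with $|A|=n$ and
$|\partial A|<\eta_0n$ contains at least $\eta_0n$ disjoint balls $B_R(x)$
with $x\in O\setminus\{o\}$. Indeed, all but at most
$(d+1)^{R+D}|\partial A|$ vertices $y\in A$ satisfy $B_{R+D}(y)\subseteq A$.
If $\eta_0$ is small, there are at least $n/2$ such vertices. Among them we
can greedily choose $\frac n2(d+1)^{-2(R+D)}$ or more at mutual distances
greater than $2(R+D)$. Move each chosen vertex by at most $D$ into $O$, and
discard $o$ if it occurs.

Now condition on the vertex set $A$ of the cluster. If
$|\partial A|\geq\eta_0n$, then $U\geq\alpha\eta_0n$. So it suffices to treat
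sets with $|\partial A|<\eta_0n$, for one suitable choice of $O$ and $R$.

\smallskip
\emph{Case 1: $G-x$ is connected for some vertex $x$.} Let $O$ be the orbit of
$x$. For large $R$, the neighbors of $x$ are joined to one another inside
$B_R(x)\setminus\{x\}$, and then this set is connected. Fix such an $R$ and
take the balls given by the packing statement. Call a ball $B_R(y)$
\emph{special} if all edges inside $B_R(y)\setminus\{y\}$ are open and exactly
one edge at $y$ is open. The center of a special ball is a leaf of the
cluster.

The edges inside $A$ are distributed as percolation conditioned to connect
$A$. Fix one of the balls, and condition also on all edges of $A$ that are not
inside it. A special configuration connects the whole ball. So if any
configuration inside the ball makes $A$ connected, then every special one
does. The conditional probability that the ball is special is thus at least
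its unconditional probability, a positive constant $c$. Consequently $L$
stochastically dominates a binomial random variable with parameters
$\lceil\eta_0n\rceil$ and $c$, and the lemma follows in this case.

\smallskip
\emph{Case 2: $G-x$ is disconnected for every $x$.} Since $G$ is
quasi-transitive and is not $\Zbold$, it has an orbit $O$ of vertices of
degree at least $3$. Take $R=1$ and suppose that $|\partial A|<\eta_0n$. The
stars at the centers of the packed balls are vertex-disjoint, so they extend
to a spanning tree of $A$. This tree has at least $\eta_0n$ vertices of degree
$3$ or more, and hence at least $\eta_0n$ vertices of degree one. For each
such vertex $y$, the set $A\setminus\{y\}$ is connected. If it contained all
neighbors of $y$, then $G-y$ would be connected. So $y$ is an endpoint of an
edge of $\partial A$, and $|\partial A|\geq\eta_0n$. This contradiction shows
that there is no set $A$ left to treat.
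\qed

\begin{Lemma}
\label{Lem:min}
If $G$ is not the graph $\Zbold$, there are $\delta,c>0$ such that
$\bP_n(\min\{U,L\}<\delta n)\leq e^{-cn}$ for all large $n$.
\end{Lemma}

\proof
Let $\eta$ be as in Lemma \ref{Lem:max}, and put
\[
\delta:=\frac{\alpha\eta}{4(1+\kappa)},\qquad k:=\lfloor\delta n\rfloor.
\]
Since $\kappa\geq1$, we have $k\leq\kappa k\leq\eta n/2$ and
$4\delta/\eta\leq\frac12$.

For $0\leq j\leq k$, let $S_j$ be the total $\mu$-weight of the graphs in
$\HH_{n+j}$ with $U\geq\eta n-j\kappa$ and $L\leq\delta n+j$. By
(\ref{Equ:Lip}), adding a leaf to a graph counted by $S_j$ gives one counted
by $S_{j+1}$. So (\ref{Equ:switch}) yields
$\frac12\eta nS_j\leq2\delta nS_{j+1}$ for $j<k$. Hence
\[
\bP_n(U\geq\eta n,\ L\leq\delta n)=\frac{S_0}{\pi_n}
\leq2^{-k}\,\frac{\pi_{n+k}}{\pi_n}\leq2^{-k}e^{o(n)},
\]
where the last step uses Proposition \ref{Prop:rate} and $\zeta\geq0$.

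Similarly, let $S'_j$ be the total $\mu$-weight of the graphs in $\HH_{n-j}$
with $L\geq\eta n-j$ and $U\leq\delta n+j\kappa$. Removing a leaf from a graph
counted by $S'_j$ gives one counted by $S'_{j+1}$. So
$\frac12\eta nS'_j\leq(1+\kappa)\delta nS'_{j+1}$ for $j<k$. By
(\ref{Equ:rough}),
\[
\bP_n(L\geq\eta n,\ U\leq\delta n)=\frac{S'_0}{\pi_n}
\leq(\alpha/2)^k\,\frac{\pi_{n-k}}{\pi_n}\leq2^{-k}.
\]
These two bounds and Lemma \ref{Lem:max} complete the proof.
\qed

\begin{Proposition}
\label{Prop:convex}
We have $\pi_{n-1}\pi_{n+1}\geq e^{-K/n}\pi_n^2$ for all $n\geq2$.
\end{Proposition}

\proof
On $\Zbold$ this is clear from $\pi_n=np^{n-1}q^2$, so assume that $G$ is not
$\Zbold$. Apply (\ref{Equ:switch}) with $\phi(H,H')=1/L(H')$. Apply it again,
with $n-1$ in place of $n$, to $\phi(H,H')=1/U(H)$. Using (\ref{Equ:Lip}) we
obtain
\[
\frac{\pi_{n+1}}{\pi_n}\geq\bE_n\left[\frac{U}{L+1}\right],\qquad
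\frac{\pi_{n-1}}{\pi_n}\geq\bE_n\left[\frac{L}{U+\kappa}\right].
\]
By the Cauchy--Schwarz inequality and Lemma \ref{Lem:min},
\[
\frac{\pi_{n-1}\pi_{n+1}}{\pi_n^2}
\geq\left(\bE_n\sqrt{\frac{U}{U+\kappa}\cdot\frac{L}{L+1}}\;\right)^2
\geq1-\frac Kn
\]
for large $n$. Every $\pi_n$ is positive, so enlarging $K$ takes care of the
remaining $n$.
\qed

\noindent
\emph{Proof of Theorem \ref{Thm:ratio}:}
Let $\zeta$ be as in Proposition \ref{Prop:rate}, and put
\[
f(n):=\log\pi_n+\zeta n,\qquad
M_n:=1+\max_{n/2\leq m\leq2n}|f(m)|.
\]
Then $M_n=o(n)$. By Proposition \ref{Prop:convex}, the increments
$g(n):=f(n+1)-f(n)$ satisfy $g(n)\geq g(n-1)-K/n$. For $1\leq k\leq n/2$ it
follows that
\[
f(n+k)-f(n)\geq kg(n)-\frac{Kk^2}{n},\qquad
f(n)-f(n-k)\leq kg(n)+\frac{2Kk^2}{n}.
\]
Hence $|g(n)|\leq2M_n/k+2Kk/n$. For large $n$ we may take
$k=\lceil\sqrt{nM_n}\,\rceil$. Since $\pi_{n+1}/\pi_n=e^{-\zeta+g(n)}$, we
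conclude that
\begin{equation}
\label{Equ:ratio-rate}
\left|\frac{\pi_{n+1}}{\pi_n}-e^{-\zeta}\right|\leq K\sqrt{\frac{M_n}{n}}
\qquad\forall\ n\geq1.
\end{equation}
The right side tends to $0$.
\qed

\section{The correction to the exponential rate}
\label{Sec:Second}

We keep the notation $f(n)=\log\pi_n+\zeta n$.

\medskip\noindent
\emph{Proof of Theorem \ref{Thm:second}(a):}
By Theorem \ref{Thm:ratio}, $\pi_{n+1}\leq K\pi_n$ for all $n$. Together with
(\ref{Equ:rough}) this gives
\begin{equation}
\label{Equ:roots}
\pi_n\leq\bar\pi_n\leq K\pi_n.
\end{equation}
Thus $\bar\pi_{n+m+r}\leq K^{r+1}\pi_{n+m}$, and the first assertion follows
from (\ref{Equ:glue}). Applying it repeatedly to two equal sizes, and using
$\sum_{i\geq1}2^{-i}\lambda(2^im)\leq K\lambda(m)$, we get
\begin{equation}
\label{Equ:double}
\log\pi_{2^jm}\geq2^j\left(\log\pi_m-K\lambda(m)\right)
\qquad\forall\ j\geq0,\ m\geq1.
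\end{equation}
Divide by $2^j$ and let $j\to\infty$ to obtain
$-\zeta m\geq\log\pi_m-K\lambda(m)$.
\qed

Both of our lower bounds are first proved for one size at each scale. The next
lemma extends them to all sizes.

\begin{Lemma}
\label{Lem:greedy}
Let $u(n)=\log\pi_n+an$ for some real $a$. Let $\psi$ be nondecreasing with
$\lambda\leq K\psi$, and let $J\geq2$ be an integer. Suppose that for every
$n\geq1$ there is an integer $m\in[n,Jn]$ with $u(m)\geq-K\psi(m)$. Then, with
$\sigma:=1-1/(2J)$ and some $K'<\infty$,
\[
u(n)\geq-K'\sum_{j\geq0\,:\ \sigma^jn\geq1}
\psi\left(\lfloor\sigma^jn\rfloor\right)\qquad\forall\ n\geq1.
\]
\end{Lemma}

\proof
For $n<2J$ this holds if $K'$ is large. For $n\geq2J$, apply the hypothesis to
$\lfloor(n-1)/J\rfloor$. We obtain $m$ with $n/(2J)\leq m\leq n-1$ and
$u(m)\geq-K\psi(n)$. By Theorem \ref{Thm:second}(a),
\[
u(n)\geq u(n-m)+u(m)-K\lambda(n)\geq u(n-m)-K'\psi(n).
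\]
As $1\leq n-m\leq\sigma n$, the lemma follows by induction on $n$.
\qed

\noindent
\emph{Proof of Theorem \ref{Thm:second}(b):}
By (R6), $\zeta>0$. So Theorem \ref{Thm:ratio} and (\ref{Equ:roots}) give
\begin{equation}
\label{Equ:tails}
\sum_{k\geq m}k\pi_k\leq Km\pi_m,\qquad
\max_y\Pbb_p(|C(y)|\geq m)\leq K\pi_m.
\end{equation}

A tree with $N\geq2$ vertices and degrees at most $d$ has an edge whose
removal leaves two parts of at least $N/(2d)$ vertices each. To see this, take
a vertex whose removal leaves components of size at most $N/2$, and cut off
the largest component. Apply this to an open spanning tree of $C$ on the event
$|C|=N$. We find neighbors $x,y$ and an integer $m$ with
$m,N-m\geq N/(2d)$ such that the increasing events
\[
\{x\in C,\ |C|\geq m\}\qquad\text{and}\qquad\{|C(y)|\geq N-m\}
\]
occur disjointly. We use the BK inequality and sum over $x$, $y$ and $m$.
Since $\sum_x\Pbb_p(x\in C,\,|C|\geq m)=\sum_{k\geq m}k\pi_k$, it follows from
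(\ref{Equ:tails}) that for some constant $K_2$,
\[
\pi_N\leq K_2N^2\max\left\{\pi_m\pi_{N-m} : m,N-m\geq N/(2d)\right\}.
\]
Set $\tilde f(n):=f(n)+2\log n+\log K_2+4\log(2d)$. The last display says
that for each $N\geq2$ there is $m$ with
\begin{equation}
\label{Equ:split}
m,N-m\geq N/(2d)\qquad\text{and}\qquad
\tilde f(N)\leq\tilde f(m)+\tilde f(N-m).
\end{equation}

Suppose that $\tilde f$ is negative at all integers of an interval $[n,2dn]$.
Then $\tilde f(m)\leq-\delta m$ on this interval for some $\delta>0$. By
(\ref{Equ:split}) and induction, $\tilde f(N)\leq-\delta N$ for all $N\geq n$,
which contradicts $\tilde f(N)=o(N)$. So every such interval contains an $m$
with $f(m)\geq-K\log(m+1)$. Lemma \ref{Lem:greedy}, with $u=f$ and
$\psi=\lambda$, now gives $f(n)\geq-K\lambda(n)\log(n+1)$. Together with part
(a), this shows that $M_n\leq K\lambda(n)\log(n+1)$, and the bound on the
ratios follows from (\ref{Equ:ratio-rate}).
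\qed

\noindent
{\bf Remark:} We obtain no rate of convergence in Theorem \ref{Thm:ratio} at
$p=p_c$, or above $p_c$ on a nonamenable graph. Below $p_c$ one expects the
correction to be a power of $n$, which Theorem \ref{Thm:second} falls short
of proving.

\begin{Question}
Is $\log\pi_n+\zeta n=O(\log n)$ on every quasi-transitive graph when
$p<p_c$?
\end{Question}

\section{Pointwise decay for transitive graphs in the supercritical regime}
\label{Sec:Super}

In this section $G$ is transitive. Unions of disjoint images of one set under
automorphisms show that
\begin{equation}
\label{Equ:copies}
\Phi(2n)\leq2\Phi(n),\qquad
\Phi(m)\leq2m\,\frac{|\partial X|}{|X|}\quad\text{whenever }1\leq|X|\leq m.
\end{equation}
We need an inequality in the opposite direction to the first of these.
Regularity of $\Phi$ of a related kind is considered in \cite{Muk25}.

\begin{Lemma}
\label{Lem:Phi}
If $G$ is transitive and has superlinear growth, then
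\[
\Phi(m)\leq K\sqrt{m/n}\;\Phi(n)\qquad\forall\ 1\leq m\leq n.
\]
In particular $\Phi(n)\geq c\sqrt n$.
\end{Lemma}

\proof
If $G$ is nonamenable, then $cn\leq\Phi(n)\leq dn$ and the claim is clear. So
let $G$ be amenable. Choose $W$ with $N:=|W|\geq n$ and
$|\partial W|=\Phi(n)$, and put $\beta:=\Phi(n)/N$. We shall find a smaller
set with small boundary by intersecting random images of $W$.

Let $\WW$ be the family of images of $W$ under $\Aut(G)$. Every vertex lies in
the same finite number $M$ of members of $\WW$. Put
\[
\rho(x,y):=\frac1M\left|\left\{W'\in\WW : x\in W',\ y\notin W'\right\}\right|.
\]
This function is invariant and satisfies the triangle inequality. It is
symmetric because $x$ and $y$ lie in equally many members. Let $X_j$ be the
intersection of $j$ independent, uniformly chosen members of $\WW$ that
contain $o$. Then $\bP(y\in X_j)=(1-\rho(o,y))^j$.

Write $e_X(x)$ for the number of neighbors of $x$ outside $X$. Apply (R4) to
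\[
F(x,y):=M^{-j}\sum_{W_1,\dots,W_j\in\WW}{\bf 1}\{x,y\in X\}\,
\frac{e_X(x)}{|X|},\qquad\text{where }X=W_1\cap\dots\cap W_j.
\]
This gives
\[
\bE\,\frac{|\partial X_j|}{|X_j|}=\bE\,e_{X_j}(o)
=\sum_{y\sim o}\left(1-(1-\rho(o,y))^j\right).
\]
The set $X_1$ is an image of $W$, so
\begin{equation}
\label{Equ:rho}
\sum_{y\sim o}\rho(o,y)=\beta,\qquad\sum_y\left(1-\rho(o,y)\right)=N.
\end{equation}
Consequently $\bE\left[|\partial X_j|/|X_j|\right]\leq j\beta$ for every $j$.

Next we bound $\bE|X_j|$. Let $v(t)$ be the number of vertices $y$ with
$\rho(o,y)\leq t$. By (\ref{Equ:rho}), $v(\frac12)\leq2N$. For
$\beta\leq t\leq\frac12$, let $G_t$ be the graph in which distinct vertices
$x,y$ are adjacent when $\rho(x,y)\leq t$. It is transitive and locally
finite, and by (\ref{Equ:rho}) it contains $G$. So it is connected and has
superlinear growth. Its degree is $v(t)-1\geq v(t)/2$. Its ball about $o$ of
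radius $\lfloor1/(2t)\rfloor\geq1/(4t)$ has at most $v(\frac12)$ vertices.
Applying (R3) to $G_t$ we get $v(t)\leq64Nt^2/\eps_1$. Using (\ref{Equ:rho})
for $t>\frac12$, we conclude that
\[
\sum_{y\,:\,\rho(o,y)\leq t}\left(1-\rho(o,y)\right)\leq KNt^2
\qquad\forall\ t\geq\beta.
\]
Now let $2\leq j\leq1/\beta$. If $(i-1)/j\leq\rho\leq i/j$ and $\rho\le 1$,
then $(1-\rho)^j\leq(1-\rho)e^{-(i-1)/2}$. Therefore, for some constant $K_3$,
\[
\bE|X_j|=\sum_y(1-\rho(o,y))^j
\leq\sum_{i\geq1}e^{-(i-1)/2}\,KN\frac{i^2}{j^2}\leq\frac{K_3N}{j^2}.
\]
By Markov's inequality, some value $X$ of $X_j$ satisfies both
$|X|\leq3K_3N/j^2$ and $|\partial X|/|X|\leq3j\beta$.

Finally, given $m\leq n$, take
$j:=\max\{2,\lceil\sqrt{3K_3N/m}\,\rceil\}\leq K\sqrt{N/m}$. If
$j\leq1/\beta$, then $1\leq|X|\leq m$, and (\ref{Equ:copies}) gives
$\Phi(m)\leq6j\beta m$. If $j>1/\beta$, then $\Phi(m)\leq dm\leq dj\beta m$.
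In both cases
\[
\Phi(m)\leq K\beta\sqrt{Nm}=K\sqrt{m/N}\;\Phi(n)\leq K\sqrt{m/n}\;\Phi(n).
\]
\qed

If the growth of $G$ is not superlinear, then infinitely many spheres about
$o$ have bounded size, and so $p_c(G)=1$. Hence Lemma \ref{Lem:Phi} applies
whenever $p_c(G)<p<1$.

\begin{Lemma}
\label{Lem:window}
Let $G$ be transitive and let $p_c(G)<p<1$. There is an integer $J\geq2$ such
that for every $n\geq1$, some integer $m'\in[n,Jn]$ satisfies
$\pi_{m'}\geq e^{-K\Phi(n)}$.
\end{Lemma}

\proof
Choose $W$ with $N:=|W|\geq n$ and $|\partial W|=\Phi(n)$. Put
\[
\theta:=\Pbb_p(|C|=\infty)>0,\qquad b:=\frac{2\Phi(n)}{\theta N}.
\]
For $x\in W$, let $C_W(x)$ be the cluster of $x$ formed by the open edges
inside $W$. Let $t(x)$ be the number of edges of $\partial W$ with an endpoint
in $C_W(x)$. In every configuration,
\[
\sum_{x\in W}\frac{t(x)}{|C_W(x)|}=|\partial W|.
\]
So at most $\theta N/2$ vertices $x$ have $t(x)>b|C_W(x)|$. On the other hand,
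$t(x)\geq1$ whenever $C(x)$ is infinite. Taking expectations, we find $x\in W$
with
\[
\Pbb_p\left(1\leq t(x)\leq b|C_W(x)|\right)\geq\theta/2.
\]
As $\sum_m1/(2m^2)<1$, there is $m$ with $1/b\leq m\leq N$ such that
\[
\Pbb_p\left(|C_W(x)|=m,\ t(x)\leq bm\right)\geq\frac{\theta}{4m^2}.
\]
The edges of $\partial W$ are independent of $C_W(x)$. If the $t(x)$ of them
that touch $C_W(x)$ are closed, then $C(x)=C_W(x)$. Hence
$\pi_m\geq q^{bm}\theta/(4m^2)$. Combining this with (R7) and Lemma
\ref{Lem:Phi}, we get
\[
c\sqrt m\leq-\log\pi_m\leq Kbm+2\log m+K.
\]
Since $bm\geq1$, this forces $\sqrt m\leq Kbm$. It follows that
\begin{equation}
\label{Equ:seed}
-\log\pi_m\leq Kbm\qquad\text{and}\qquad\lambda(m)\leq Kbm.
\end{equation}

If $m\leq n$, choose $j\geq0$ with $m':=2^jm\in[n,2n]$. By
(\ref{Equ:double}) and (\ref{Equ:seed}),
$-\log\pi_{m'}\leq Kbm'\leq K\Phi(n)$, because $n\leq N$.

If $m>n$, take $m':=m$. Then $-\log\pi_m\leq KbN\leq K\Phi(n)$. By (R7) and
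Lemma \ref{Lem:Phi}, also $-\log\pi_m\geq c\sqrt{m/n}\,\Phi(n)$. So $m/n$ is
bounded by a constant, as required.
\qed

\noindent
\emph{Proof of Theorem \ref{Thm:super}:}
The upper bound in (\ref{Equ:super}) follows from (R7). By Lemma
\ref{Lem:Phi} we have $\lambda\leq K\Phi$. By Lemma \ref{Lem:window}, we may
therefore apply Lemma \ref{Lem:greedy} with $u(n)=\log\pi_n$ and $\psi=\Phi$.
Using Lemma \ref{Lem:Phi} once more,
\[
-\log\pi_n\leq K\sum_{j\,:\ \sigma^jn\geq1}
\Phi\left(\lfloor\sigma^jn\rfloor\right)
\leq K\Phi(n)\sum_{j\geq0}\sigma^{j/2}\leq K\Phi(n).
\]
If $G$ is amenable, then $\Phi(n)=o(n)$ by (\ref{Equ:copies}), and so
$\zeta=0$. In that case $M_n\leq K\Phi(2n)\leq2K\Phi(n)$, and
(\ref{Equ:ratio-rate}) gives the bound on the ratios.
\qed

\section{A Cayley graph in which disjoint translates stay apart}
\label{Sec:Example}

The example combines two known results.

The first is due to Matui \cite{Mat06}. Let $\Gamma$ be the kernel of the
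index map on the topological full group of a Sturmian subshift. Then
$\Gamma=\Gamma_1\Gamma_2$ for two locally finite subgroups $\Gamma_1$ and
$\Gamma_2$ \cite[Lemma 4.1]{Mat06}. The group $\Gamma$ is finitely generated
by \cite[Corollary 5.5]{Mat06}, since the subshift is minimal and its
dimension group is $\Zbold^2$. Its commutator subgroup is infinite and simple
\cite{Mat06}, so $\Gamma$ is not virtually abelian.

The second is due to Leemann and de la Salle \cite{LS22}. Every finitely
generated group that is not virtually abelian has a locally finite Cayley
graph whose only automorphisms are the translations.

\medskip\noindent
\emph{Proof of Proposition \ref{Prop:touch}:}
Let $G$ be such a Cayley graph of $\Gamma$, with $\Gamma$ acting by left
multiplication. Given $r$, write each element of the ball $B_r(1)$ about the
identity as $g_1g_2$ with $g_i\in\Gamma_i$. Let $B$ be the subgroup generated
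by the elements $g_1$ that occur, and $A$ the subgroup generated by the
elements $g_2$. Both are finite, and $B_r(1)\subseteq BA$.

Suppose that $\dist(\gamma A,B)\leq r$ for some $\gamma\in\Gamma=\Aut(G)$.
Then $b^{-1}\gamma a\in B_r(1)\subseteq BA$ for some $a\in A$ and $b\in B$.
Since $A$ and $B$ are subgroups, $\gamma\in BA$. This means that $\gamma A$
meets $B$.
\qed

\noindent
{\bf Remark:} The question in \cite{BST10} is posed for arbitrary finite
subgraphs, and the sets $A$ and $B$ above are not connected when $r$ is large.
Only connected sets occur as clusters. A positive answer to the following
would therefore still be of use for percolation.

\begin{Question}
Does every transitive graph have a constant $r$ such that for any two finite
connected sets $A$ and $B$, some automorphism $\gamma$ satisfies
$1\leq\dist(\gamma A,B)\leq r$?
\end{Question}

\end{document}
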